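# A short proof of Fierobe's theorem on triangular orbits of projective billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe proved that a planar projective billiard with an open set of triangular orbits is right-spherical, and that in dimension at least three the triangular orbits have measure zero. We derive both statements, over $\mathbb R$ and over $\mathbb C$, from one short moving-frame computation. The proof uses only linear algebra and calculus. In the real case it needs only $C^3$ mirrors with $C^2$ line fields.

## 1. Introduction

### Statement

Let $K=\mathbb R$ or $\mathbb C$, and let $V=K^{m+1}$ with $m\ge2$. We identify projective subspaces of $\mathbb P(V)$ with linear subspaces of $V$ and write $\langle\ \rangle$ for linear span. The index $i$ is taken modulo 3.

A *mirror* is a hypersurface $M\subset\mathbb P(V)$ together with a line $L(A)$ through each point $A\in M$, transverse to the tangent hyperplane $T(A)$. Over $\mathbb R$ we assume that $M$ is $C^3$ and $L$ is $C^2$. Over $\mathbb C$ both are holomorphic, as are all functions, vector fields and forms below.

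The lines through $A$ are the one-dimensional subspaces of $V/A$. They are *reflected* by the linear involution of $V/A$ that equals $+1$ on $T(A)/A$ and $-1$ on $L(A)/A$. This is Tabachnikov's harmonic reflection law [T].

A *billiard* is a triple of mirrors $M_1,M_2,M_3$, not necessarily distinct. An *orbit* is a triple of distinct points $A_i\in M_i$ such that, for each $i$, the lines $A_iA_{i-1}$ and $A_iA_{i+1}$ are transverse to $M_i$ at $A_i$ and are reflections of each other. We write $T_i$ and $L_i$ for the tangent hyperplane and the transverse line of $M_i$ at $A_i$.

The billiard is *3-reflective* at an orbit if every pair in $M_1\times M_2$ near $(A_1,A_2)$ extends to an orbit near the given one. A planar billiard is *right-spherical* at an orbit if there are non-collinear points $P_1,P_2,P_3$ such that, near $A_i$, the mirror $M_i$ is the line $P_{i-1}P_{i+1}$ and its transverse lines pass through $P_i$.

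**Theorem.**

**(a)** *If $m=2$, a billiard is 3-reflective at an orbit if and only if it is right-spherical there.*

**(b)** *If $m\ge3$, the pairs $(A_1,A_2)$ that extend to an orbit form a set of measure zero in $M_1\times M_2$.*

This contains all four main theorems of [F1]. Part (a) is the planar classification in the smooth, real-analytic and complex-analytic categories. Part (b) excludes both smooth 3-pseudo-reflective and analytic 3-reflective billiards in higher dimensions.

### Previous results

For Euclidean billiards, triangular orbits have measure zero by work of Rychlik [R], Stojanov [S], Wojtkowski [W] and Vorobets [V]. On the sphere the octant is a counterexample, due to Baryshnikov, and Blumen, Kim, Nance and Zharnitsky [BKNZ] classified the spherical examples.

For $C^\infty$ and analytic projective billiards the theorem is due to Fierobe [F1]; see also [F2]. His is the only proof I know. The recent paper [LG] studies all periods, but its projective billiards are assumed to have straight mirrors whose transverse lines form pencils.

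The proof in [F1] (I refer to the arXiv text) begins with the complex-analytic planar case. It extends the family of orbits along a singular analytic distribution, using theorems of Remmert, Chow and Chevalley. It then finds a degenerate orbit, shows by asymptotic analysis there that the mirrors are straight, and classifies billiards with straight mirrors. Higher dimensions are treated by plane sections. The smooth and positive-measure statements are deduced from the analytic ones through the Cartan–Kuranishi–Rashevsky prolongation theorem and results of [GK].

### What is new

The proof below replaces these stages by one computation near a single orbit, and it quotes no result about billiards. It also lowers the smoothness required from $C^\infty$ to $C^3$ mirrors with $C^2$ line fields.

The computation shows that the lines $L_1,L_2,L_3$ are concurrent, so that the orbit has an "incentre" and three "excentres". It then shows that the excentres stay fixed when the orbit moves within its plane. In dimension two they are the points $P_i$, which gives (a). A commutator identity applied to the incentre gives (b).

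Some general ideas are borrowed. Differential forms and distributions were applied to families of periodic orbits in [BZ, L, TZ]. Differentiating identities on a set of positive measure is standard in the subject [R, W, GK]. The use of the plane of the orbit in higher dimensions appears in [F1].

## 2. A frame attached to the triangle

Fix an orbit. For $(A_1,A_2)$ in a small connected neighbourhood $S\subset M_1\times M_2$ of its first two vertices, reflect the line $A_1A_2$ at $A_2$ and intersect the result with $M_3$ near the third vertex. By the implicit function theorem this defines $A_3$ as a function on $S$. Thus $S$ parametrizes triangles whose sides are transverse to the mirrors, and every orbit near the given one is among them. Let $Z\subset S$ be the closed set of those triangles that are orbits.

Until the end of Section 4, assume that the given orbit is not collinear. For small $S$, choose vector functions $e_i$ with $A_i=\langle e_i\rangle$. They form a basis of the plane $\Pi=\langle e_1,e_2,e_3\rangle$ of the triangle.

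Since $e_{i\pm1}\notin T_i$, there is a unique $c_i\ne0$ with $e_{i+1}-c_ie_{i-1}\in T_i$. Put $\zeta=c_1c_2c_3$, and let $r$ be a branch of the cube root of $\zeta$. Rescaling each $e_j$ by $\mu_j$ multiplies $c_i$ by $\mu_{i+1}/\mu_{i-1}$. The choice $(\mu_1,\mu_2,\mu_3)=(c_2/r,\ r/c_1,\ 1)$ makes all three $c_i$ equal to $r$. With this normalization set
$$t_i=e_{i+1}-re_{i-1},\qquad n_i=e_{i+1}+re_{i-1}.$$
A linear involution exchanges two vectors exactly when it fixes their sum and negates their difference. So the reflection law at $A_i$ is equivalent to $n_i\in L_i$, and
$$T_i\cap\Pi=\langle e_i,t_i\rangle\ \text{ on }S,\qquad L_i=\langle e_i,n_i\rangle\subset\Pi\ \text{ on }Z. \tag{1}$$
In the real case $r$ and the $e_i$ are $C^2$, and we shall differentiate them at most twice.

Write $Yv$ for the derivative of a function $v$ along a tangent vector $Y$ of $S$. Say that $Y$ *fixes* $A_i$ if $dA_i(Y)=0$, that is, if $Ye_i\in\langle e_i\rangle$. We always have $Ye_i\in T_i$, and the map $Y\mapsto(Ye_1,Ye_2)$ identifies the tangent space of $S$ with $T_1/A_1\oplus T_2/A_2$.

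Let $X_1$ and $X_2$ be the vector fields corresponding to $(0,t_2)$ and $(t_1,0)$. Then $X_j$ fixes $A_j$, and these two fields span
$$D=\{X:\ Xe_1\in\Pi,\ Xe_2\in\Pi\}.$$

## 3. Rules for differentiating

Suppose that $Z$ has positive measure. Let $E$ be the set of points of $Z$ all of whose neighbourhoods meet $Z$ in positive measure. The set $Z\setminus E$ is locally null, hence null. So $E$ is nonempty, and every neighbourhood of a point of $E$ meets $E$ in positive measure. We fix $p\in E$ and shrink $S$ about $p$ when convenient.

In the situation of (a) we have $E=S$, $\Pi=V$ and $D=TS$, and the next lemma is obvious. It is needed only for (b).

**Lemma.** *The following hold at every point of $E$, for $C^1$ functions and forms with values in $K$ or $V$.*

1. *If a function vanishes on $E$, so does its differential. If $v\in\langle w_1,\dots,w_k\rangle$ on $E$, with the $w_j$ independent there, then $Yv\in\langle w_1,\dots,w_k,Yw_1,\dots,Yw_k\rangle$ for every $Y$.*
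2. *If $v\in L_i$ on $E$ and $Y$ fixes $A_i$, then $Yv\in L_i$. The same holds with $T_i$ in place of $L_i$.*
3. *If $v\in\Pi$ on $E$ and $X\in D$, then $Xv\in\Pi$.*
4. *If a 1-form $\alpha$ vanishes on $D$ at all points of $E$, then so does $d\alpha$.*

*Proof.* Rule 1. If the differential were nonzero at a point of $E$, then near that point $E$ would lie in a hypersurface, which is a null set. For the second statement, complete the $w_j$ to a local frame of $V$. This gives $C^1$ functions $a_j$ with $v-\sum a_jw_j=0$ on $E$, and we differentiate this identity.

Rule 2. Apply rule 1 to a basis of $L_i$, or of $T_i$, that depends only on $A_i$.

Rule 3. By rule 1 and the definition of $D$, it suffices to show that $X_1e_3$ and $X_2e_3$ lie in $\Pi$. This holds because (1) and rule 2 give
$$X_1(e_2+re_3)\in L_1\subset\Pi,\qquad X_2(e_3+re_1)\in L_2\subset\Pi .$$

Rule 4. Applying rule 3 twice gives $[X_1,X_2]e_i\in\Pi$, so $[X_1,X_2]\in D$ at points of $E$. Together with rule 1, this shows that each term on the right of
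$$d\alpha(X_1,X_2)=X_1\big(\alpha(X_2)\big)-X_2\big(\alpha(X_1)\big)-\alpha([X_1,X_2])$$
vanishes on $E$. ∎

## 4. The computation

Put
$$f_i=e_{i+1}+e_{i-1}-e_i .$$
For a Euclidean billiard these vectors represent the excentres of the orbit.

**Proposition.** *The cube root can be chosen so that $r=1$ on $E$ near $p$. At these points $dA_i\neq0$, and $Xf_i\in\langle f_i\rangle$ for all $X\in D$.*

*Proof.* All equations in this proof are asserted at points of $E$, with forms restricted to $D$. Rules 1 and 4 allow us to differentiate them.

Complete $e_i,t_i$ to a local frame of $V$, and let the 1-forms $\theta_i,\omega_i$ be the first two components of $de_i$. For $X\in D$, rule 3 gives $Xe_i\in T_i\cap\Pi$. Hence
$$de_i=\theta_i\,e_i+\omega_i\,t_i . \tag{2}$$
The definition of $X_1,X_2$ shows that $\omega_1\wedge\omega_2\ne0$.

**Step 1: hold one vertex fixed.** Let $X\in D$ satisfy $\omega_1(X)=0$, so that $X$ fixes $A_1$. By (1) and rules 2 and 3, modulo $e_1$ the vector $Xt_1$ is a multiple of $t_1=e_2-re_3$, and $Xn_1$ is a multiple of $n_1=e_2+re_3$. Adding and subtracting, we find scalars $a,b$ with
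$$Xe_2\equiv a\,e_2+b\,re_3,\qquad X(re_3)\equiv b\,e_2+a\,re_3 \pmod{e_1}.$$
On the other hand, (2) gives, with all forms evaluated on $X$,
$$Xe_2\equiv\theta_2e_2+\omega_2e_3,\qquad X(re_3)\equiv-r^2\omega_3e_2+(dr+r\theta_3)e_3 \pmod{e_1}.$$
So $b=\omega_2/r=-r^2\omega_3$ and $a=\theta_2=\theta_3+dr/r$. The same argument applies at each vertex, and therefore
$$\omega_{i+1}+\zeta\omega_{i-1}=0\quad\text{and}\quad\theta_{i+1}-\theta_{i-1}=dr/r\qquad\text{on }\ker\omega_i. \tag{3}$$

**Step 2: compare the three vertices.** The first relation in (3) gives
$$\omega_i\wedge\omega_{i+1}=\zeta\,\omega_{i-1}\wedge\omega_i. \tag{4}$$
Since $\omega_1\wedge\omega_2\ne0$, using (4) three times gives $\zeta^3=1$. Thus $r^9=1$. By continuity $r$ is constant on $E$ near $p$, and $dr=0$ there. From now on we treat $r$ and $\zeta$ as constants.

Put $\eta_i=\zeta^i\omega_i$. By (3), the form
$$\eta_1+\eta_2+\eta_3=\eta_i+\zeta^{i+1}(\omega_{i+1}+\zeta\omega_{i-1})$$
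vanishes on each $\ker\omega_i$. These kernels span $D$, so
$$\eta_1+\eta_2+\eta_3=0. \tag{5}$$
It follows that $\Omega=\eta_{i-1}\wedge\eta_i$ is independent of $i$ and nonzero. In particular $\omega_i\ne0$, so $dA_i\neq0$.

The second relation in (3) now says that $\theta_{i+1}-\theta_{i-1}=\lambda_i\eta_i$ for some scalars $\lambda_i$. The left sides add up to zero, and up to a factor (5) is the only linear relation among the $\eta_i$. So the $\lambda_i$ have a common value $\lambda$:
$$\theta_{i+1}-\theta_{i-1}=\lambda\eta_i . \tag{6}$$

**Step 3: use $d^2=0$.** The exterior derivative of (2) is
$$0=d\theta_i\,e_i+(d\omega_i-\theta_i\wedge\omega_i)\,t_i-\omega_i\wedge dt_i,$$
where, again by (2),
$$dt_i=-r(\omega_{i+1}+\omega_{i-1})\,e_i+(\theta_{i+1}+r^2\omega_{i-1})\,e_{i+1}+(\omega_{i+1}-r\theta_{i-1})\,e_{i-1}.$$
Take the coefficients of $e_{i+1}$ and of $e_i$, and use (4) in the second:
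$$d\omega_i=(\theta_i-\theta_{i+1}-r^2\omega_{i-1})\wedge\omega_i,\qquad d\theta_i=r(1-\zeta)\,\omega_{i-1}\wedge\omega_i. \tag{7}$$
By (6) we have $\theta_i-\theta_{i+1}=\lambda\eta_{i-1}$, so the first equation reads
$$d\eta_i=(\lambda-r^2\zeta^{1-i})\,\Omega .$$
By (5) these three forms add up to zero. Hence
$$3\lambda=r^2(1+\zeta+\zeta^2). \tag{8}$$

Suppose that $\zeta\ne1$, which is possible only over $\mathbb C$. Then $\lambda=0$ by (8), so $\theta_1=\theta_2$ and $d\theta_1=d\theta_2$. But (7) and (4) give $d\theta_2=\zeta\,d\theta_1\ne0$, a contradiction.

Thus $\zeta=1$, and in Section 2 we may choose the cube root with $r(p)=1$. Then (8) gives $\lambda=1$, and (5) and (6) become
$$\omega_1+\omega_2+\omega_3=0,\qquad \theta_{i+1}-\theta_{i-1}=\omega_i. \tag{9}$$

**Step 4: differentiate $f_i$.** By (2),
$$df_1=(\theta_2-\omega_3-\omega_1)\,e_2+(\theta_3+\omega_1+\omega_2)\,e_3-(\theta_1+\omega_2-\omega_3)\,e_1 .$$
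By (9), each of the three brackets equals $\theta_2+\omega_2$. So $df_1=(\theta_2+\omega_2)f_1$, and the same holds cyclically for $f_2$ and $f_3$. ∎

## 5. Proof of (a)

Suppose that $m=2$ and that the billiard is 3-reflective at the given orbit. Then $Z=S$ for small $S$.

*Non-collinear orbit.* Take $p$ to be the given orbit. Since $E=S$ and $D=TS$, the Proposition says that the points $P_i=\langle f_i\rangle$ are constant near $p$. We have
$$2e_i=f_{i-1}+f_{i+1},\qquad f_i=n_i-e_i\in L_i .$$
So the $P_i$ are not collinear, $A_i$ lies on the line $P_{i-1}P_{i+1}$, and $L_i$ passes through $P_i$. Since $dA_i\ne0$, the point $A_i$ sweeps out a full neighbourhood in $M_i$. The billiard is therefore right-spherical.

*The orbit cannot be collinear.* Suppose it lies on a line $\ell$. This line is transverse to the mirrors and is its own reflection, so $L_1=L_2=L_3=\ell$. Keep $A_1$ fixed and move $A_2$ along a short arc of $M_2$. Then $A_2$ leaves $L_1$, so the new orbits are not collinear. By the case just proved, along this arc the points $P_i=T_{i-1}\cap T_{i+1}$ are non-collinear, satisfy $P_i\in L_i$, and are locally constant, hence constant. Letting $A_2$ return to its initial position puts all three on $\ell$, a contradiction.

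*Converse.* Consider an orbit of a right-spherical billiard. By transversality, neither $A_1$ nor $A_2$ is one of the $P_j$. For this pair and all nearby pairs, we can therefore choose vectors $f_j$ representing $P_j$, continuously in the pair, with $A_1=\langle f_2+f_3\rangle$ and $A_2=\langle f_3+f_1\rangle$. Put $e_i=f_{i-1}+f_{i+1}$. Then
$$e_{i+1}-e_{i-1}=f_{i-1}-f_{i+1}\in T_i,\qquad e_{i+1}+e_{i-1}=e_i+2f_i\in L_i .$$
So the points $\langle e_i\rangle$ form an orbit. At the initial pair it is the given orbit, because the reflected line meets $P_1P_2$ only once. The billiard is thus 3-reflective. ∎

## 6. Proof of (b)

Suppose that the pairs extending to orbits do not form a null set. We show that $m=2$.

In a collinear orbit, $A_2$ is a transverse intersection point of $L_1$ with $M_2$. For each $A_1$ there are at most countably many such points, so these pairs form a null set. The non-collinear orbits are covered by countably many of the families $S$ of Section 2. In one of them $Z$ has positive measure, so the Lemma and the Proposition apply. Everything below is asserted on $E$ near $p$.

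Consider the "incentre"
$$g=e_1+e_2+e_3=e_i+n_i=2e_i+f_i .$$
It lies on every $L_i$. If $Y$ fixes $A_j$, then $Yg\in L_j\subset\Pi$ by rule 2. Every tangent vector of $S$ is the sum of one fixing $A_1$ and one fixing $A_2$. Hence
$$Yg\in\Pi\quad\text{for every }Y. \tag{10}$$

For $X\in D$, equation (2) and the Proposition give
$$Xg\equiv2\omega_i(X)\,t_i \pmod{L_i}.$$
If $Xg\in\langle g\rangle$, it follows that $\omega_1(X)=\omega_2(X)=0$, so $X=0$. Therefore $g,\ X_1g,\ X_2g$ form a basis of $\Pi$.

Now let $Y$ be any vector field on $S$. By (10) and rule 3,
$$Y(X_jg)=X_j(Yg)+[Y,X_j]\,g\in\Pi .$$
So the derivatives along $Y$ of all three basis vectors lie in $\Pi$. Rule 1, applied to $e_1\in\langle g,X_1g,X_2g\rangle$, gives $Ye_1\in\Pi$ for every $Y$. But $e_1$ and the vectors $Ye_1$ span $T_1$. Hence $T_1\subset\Pi$, and by (1)
$$m=\dim T_1=\dim\langle e_1,t_1\rangle=2 .\qquad ∎$$
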